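\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}

\title{Fourier Sparse Leverage Scores via Convolution and Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Erd\'elyi, Musco, and Musco on the leverage scores of $s$-sparse Fourier functions under the Gaussian and Laplace densities, with smaller constants. The original proof passes to complex frequencies, reduces each density to the uniform one, and invokes two inequalities from approximation theory. Ours uses two facts, each proven in a few lines:

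\smallskip
\noindent\textbf{1. Convolution.} If a weight $w$ and a density $p$ satisfy $w(y)w(u)\le p(y+u)$, then every $s$-sparse $f$ has $|f(x)|^2\cdot(w*w)(x)\le s\norm{f}_p^2$. This applies to all log-concave densities at once.

\smallskip
\noindent\textbf{2. Doubling.} When an interval is doubled, the maximum of $|f|$ on it grows by a factor of at most $9^s$. This follows from the triangle inequality and induction on $s$.

\smallskip
\noindent Separately, we remove a factor of the statistical dimension from the resulting random Fourier features bounds for the Gaussian and Cauchy kernels.
\end{abstract}

\section{Introduction}

To fit a function from a few samples, one should sample more often at points where the function is able to concentrate its energy. Leverage scores make this rule quantitative. We consider them for the class of \emph{Fourier sparse functions}
\begin{align*}
\T_s=\Big\{f: f(x)=\sum_{j=1}^s a_je^{i\lambda_jx},\ a_j\in\C,\ \lambda_j\in\R\Big\}.
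\end{align*}
Given a probability density $p$ on $\R$, the leverage score of this class at $x$ is
\begin{align*}
\tau_{s,p}(x)=\sup_{f\in\T_s,\ f\not\equiv0}\frac{|f(x)|^2\cdot p(x)}{\norm{f}_p^2},
\qquad\text{where}\qquad \norm{f}_p^2=\int_\R|f(y)|^2p(y)\,dy.
\end{align*}
The frequencies may be arbitrarily large and arbitrarily close together. For this reason, bounds on $\tau_{s,p}$ are useful in off-grid sparse recovery \cite{CKPS16}, active regression \cite{CP19,AKM19}, and kernel approximation \cite{EMM20}. These applications call for an explicit function $\bar\tau_{s,p}\ge\tau_{s,p}$, whose integral governs the number of samples.

\subsection{Known leverage score bounds}

For the uniform density on $[-1,1]$, an inequality of Borwein and Erd\'elyi \cite{BE06} gives $\tau_{s,p}(x)\le s/(1-|x|)$. Estimates at the endpoints can be found in \cite{Erd17}. Growth outside the interval is controlled by Tur\'an's lemma \cite{Tur84,Naz93}, and Zhang \cite{Zha26} recently determined its exponent up to a constant factor, even near the endpoints.

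Erd\'elyi, Musco, and Musco \cite{EMM20} gave bounds with integral $O(s^{3/2})$ for the Gaussian density and $O(s\ln s)$ for the Laplace density. Their proof is the only one we are aware of. For small $|x|$, they absorb part of the density into $f$, which makes the frequencies complex, restrict to an interval on which the rest of the density is nearly constant, and apply \cite{BE06}. This reduction is designed separately for each density. For large $|x|$, they apply Tur\'an's lemma.\footnote{The lemma is quoted in \cite{EMM20} with an $L_2$ norm, whereas its source \cite[Lemmas 12.1 and 12.2]{Erd17} has the supremum norm. A complete version of that argument thus also needs a comparison of the two norms.}

\subsection{Our results}

We reprove both bounds of \cite{EMM20}, with the same cutoffs and tails and with better constants in the center (Theorems \ref{thm:gaussian} and \ref{thm:laplace}). The entire proof is in Section \ref{sec:proofs}, and it cites no outside result. We keep the division into small and large $|x|$, but need no complex frequencies, no truncation of the density, and no reduction to the uniform case.

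\paragraph{Convolution (Lemma \ref{lem:conv}).} The leverage scores of an $s$-dimensional space integrate to $s$, so they are small on average. If the space is closed under shifts, any point can be moved to an average one. This is the idea behind \cite{BE06}. Our contribution is to carry out the averaging against an auxiliary weight $w$ on the whole line. The proof is as short as in the uniform case, and its conclusion already concerns the density we care about. All that is left for each density is to compute $w*w$.

\paragraph{Doubling (Lemma \ref{lem:double}).} For large $|x|$ we only need to know how much $f$ can grow between $x/2$ and $x$. The estimate we use is a weak form of Tur\'an's first main theorem on power sums (see \cite{Tur84} or \cite[Chapter 5]{Mon94}), so the statement is not new. The point is that, in this form, its proof is a single geometric series. Eliminating one frequency at a time is a familiar device, used in other forms in \cite{Naz93,Zha26}. Feeding a pointwise bound into a growth bound, as we then do, also appears in \cite{Erd17}.

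\paragraph{Kernel Approximation (Section \ref{sec:kernel}).} As a supplement, we show that the same bounds hold for the ridge leverage function of a kernel matrix, with $s$ proportional to its statistical dimension. The proofs of Theorems \ref{thm:gaussian} and \ref{thm:laplace} do not depend on this section.

\subsection{Notation}

Integrals without limits are over $\R$. For an integrable weight $w\ge0$ we write $\norm{f}_w^2=\int|f(y)|^2w(y)\,dy$ and $(w*w)(x)=\int w(t)w(x-t)\,dt$. Matrices and vectors are in boldface, and $^*$ is the conjugate transpose.

\section{Fourier Sparse Leverage Score Bounds}\label{sec:bounds}

The two main bounds are as follows. They hold for every integer $s\ge1$ and every $\sigma>0$, and are proven in Section \ref{sec:proofs}.

\begin{theorem}[Gaussian Density]\label{thm:gaussian}
Let $g(x)=\frac{1}{\sigma\sqrt{2\pi}}e^{-x^2/(2\sigma^2)}$. For every $x\in\R$,
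\begin{align*}
\tau_{s,g}(x)\le\bar\tau_{s,g}(x):=\frac{1}{\sqrt2\sigma}\cdot
\begin{cases}
e^{-x^2/(4\sigma^2)}&\text{if }|x|\ge6\sqrt2\sigma\sqrt s,\\
\frac{2}{\sqrt\pi}\cdot s&\text{otherwise.}
\end{cases}
\end{align*}
Moreover, $\int\bar\tau_{s,g}(x)\,dx\le14s^{3/2}+1$.
\end{theorem}

\begin{theorem}[Laplace Density]\label{thm:laplace}
Let $z(x)=\frac{1}{\sqrt2\sigma}e^{-|x|\sqrt2/\sigma}$. For every $x\in\R$,
\begin{align*}
\tau_{s,z}(x)\le\bar\tau_{s,z}(x):=\frac{\sqrt2}{\sigma}\cdot
\begin{cases}
e^{-|x|\sqrt2/(6\sigma)}&\text{if }|x|\ge9\sqrt2\sigma s,\\
\frac{s}{1+|x|\sqrt2/\sigma}&\text{otherwise.}
\end{cases}
\end{align*}
Moreover, $\int\bar\tau_{s,z}(x)\,dx\le2s\ln(1+18s)+1$.
\end{theorem}

These imply Theorems 1 and 2 of \cite{EMM20}, whose upper bounds differ only in the second case: they have $e\cdot s$ in place of $\frac{2}{\sqrt\pi}\cdot s$ for the Gaussian density, and $e^2\cdot s$ in place of $s$ for the Laplace density.

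At the origin, our bounds equal $2s\cdot p(0)$, where $p$ is the density, and this is within a factor $2$ of the truth. Indeed, $f(y)=\sum_{j=1}^se^{ijLy}$ has $f(0)=s$, and $\norm{f}_p^2\to s$ as $L\to\infty$ by the Riemann--Lebesgue lemma. We do not address the question, raised in \cite{EMM20}, of the optimal order of the two integrals.

\section{Kernel Approximation}\label{sec:kernel}

Let $\bv K$ be the matrix of the Gaussian kernel $e^{-(x-y)^2/(2\sigma^2)}$ or the Cauchy kernel $(1+(x-y)^2/\sigma^2)^{-1}$ on points $x_1,\ldots,x_n\in\R$. The Fourier transform $p$ of the kernel is a Gaussian or a Laplace density, respectively, and
\begin{align*}
\bv K=\int\bv v(\eta)\bv v(\eta)^*\,d\eta,\qquad\text{where}\qquad\bv v(\eta)_j=\sqrt{p(\eta)}\,e^{-2\pi i\eta x_j}.
\end{align*}
For $\lambda>0$, the \emph{statistical dimension} and the \emph{ridge leverage function} of $\bv K$ are
\begin{align*}
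s_\lambda=\tr\big(\bv K(\bv K+\lambda\bv I)^{-1}\big)\qquad\text{and}\qquad
\tau_{\lambda,\bv K}(\eta)=\bv v(\eta)^*(\bv K+\lambda\bv I)^{-1}\bv v(\eta).
\end{align*}
Using column subset selection, \cite{EMM20} shows that $\tau_{\lambda,\bv K}\le(2+6s_\lambda)\cdot\tau_{s,p}$ for $s=6\lceil s_\lambda\rceil+1$. A determinantal identity of Mutn\'y, Derezi\'nski, and Krause \cite{MDK20} lets us avoid the leading factor. We give the argument in Appendix \ref{app:kernel}.

\begin{theorem}[Ridge Leverage Function]\label{thm:ridge}
Let $s=\lceil68s_\lambda\rceil$, and let $\bar\tau_{s,p}$ be the bound of Theorem \ref{thm:gaussian} or \ref{thm:laplace} for the density $p$. Then $\tau_{\lambda,\bv K}(\eta)\le\bar\tau_{s,p}(\eta)$ for every $\eta\in\R$.
\end{theorem}

To apply this, recall the sampling theorem of \cite{AKM17}. Suppose that $\lambda\le\norm{\bv K}_2$, that $0<\epsilon\le1/2$, and that $\bar\tau\ge\tau_{\lambda,\bv K}$ has integral $T$. Draw $m\ge3T\epsilon^{-2}\ln(16s_\lambda/\delta)$ independent frequencies $\eta_j$ from the density $q=\bar\tau/T$. Then, with probability at least $1-\delta$,
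\begin{align*}
(1-\epsilon)(\bv K+\lambda\bv I)\preceq\frac1m\sum_{j=1}^m\frac{\bv v(\eta_j)\bv v(\eta_j)^*}{q(\eta_j)}+\lambda\bv I\preceq(1+\epsilon)(\bv K+\lambda\bv I)
\end{align*}
in the positive semidefinite order. Up to logarithmic factors, $s_\lambda^{3/2}/\epsilon^2$ random Fourier features therefore suffice for the Gaussian kernel, and $s_\lambda/\epsilon^2$ for the Cauchy kernel. The corresponding counts in \cite{EMM20}, before the random projection that ends their algorithm, are $s_\lambda^{5/2}/\epsilon^2$ and $s_\lambda^2/\epsilon^2$. As in that work, $q$ depends on the data only through $s_\lambda$.

\section{Fourier Sparse Leverage Score Bounds -- Proofs}\label{sec:proofs}

\subsection{Foundational bounds}

\begin{lemma}[Convolution]\label{lem:conv}
Let $p$ be a density, and let $w\ge0$ satisfy $0<\int w<\infty$ and
\begin{align}\label{eq:split}
w(y)\,w(u)\le p(y+u)\qquad\text{for all }y,u\in\R.
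\end{align}
Then $|f(x)|^2\cdot(w*w)(x)\le s\norm{f}_p^2$ for all $f\in\T_s$ and $x\in\R$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the exponentials in $f$. It has dimension at most $s$ and contains every shift of $f$. Its nonzero elements have isolated zeros, so $\norm{\cdot}_w$ is a norm on $V$. Take an orthonormal basis $\{\phi_j\}$ for this norm and put $\kappa=\sum_j|\phi_j|^2$. Then $\int\kappa(t)w(t)\,dt\le s$, and Cauchy--Schwarz gives $|F(t)|^2\le\kappa(t)\norm{F}_w^2$ for all $F\in V$ and $t\in\R$. Choosing $F(y)=f(y+x-t)$ and using \eqref{eq:split},
\begin{align*}
|f(x)|^2\,w(x-t)\le\kappa(t)\int|f(y+x-t)|^2\,w(y)\,w(x-t)\,dy\le\kappa(t)\norm{f}_p^2.
\end{align*}
Multiply by $w(t)$ and integrate over $t$.
\end{proof}

For any log-concave $p$, the weight $w(t)=\sqrt{p(2t)}$ satisfies \eqref{eq:split}, and this will be our choice for both densities. For the uniform density on $[-1,1]$, it returns the bound $s/(1-|x|)$ of \cite{BE06}.

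\begin{lemma}[Doubling]\label{lem:double}
For all $f\in\T_s$ and $x\in\R$, we have $|f(x)|\le9^s\max_{|y|\le|x|/2}|f(y)|$.
\end{lemma}
\begin{proof}
We show by induction on $s$ that, for all $f\in\T_s$ and $h\in\R$,
\begin{align*}
|f(kh)|\le M\ \text{ for }k=0,\ldots,s-1\qquad\Longrightarrow\qquad|f(nh)|\le3^nM\ \text{ for }n=0,1,2,\ldots
\end{align*}
If $s=1$ then $|f|$ is constant. If $s>1$, let $F(y)=f(y+h)-e^{i\lambda_sh}f(y)$. The frequency $\lambda_s$ cancels, so $F\in\T_{s-1}$. Also $|F(kh)|\le2M$ for $k=0,\ldots,s-2$, so by induction $|F(kh)|\le2M\cdot3^k$ for all $k\ge0$. Since $|f(y+h)|\le|f(y)|+|F(y)|$,
\begin{align*}
|f(nh)|\le M+\sum_{k=0}^{n-1}2M\cdot3^k=3^nM.
\end{align*}
The lemma follows by taking $h=x/(2s)$ and $n=2s$.
\end{proof}

Two small observations are used for both densities. First, $81^s\cdot2s\le162^s\le e^{6s}$. Second, $\T_s$ is closed under dilation, so the density $p_c(x)=c\,p(cx)$ has $\tau_{s,p_c}(x)=c\,\tau_{s,p}(cx)$ for $c>0$. The functions $\bar\tau_{s,g}$ and $\bar\tau_{s,z}$ scale in the same way. It therefore suffices to prove each theorem for one value of $\sigma$.

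\subsection{Bounds for the Gaussian density}

\begin{claim}\label{clm:gaussian}
For $g(x)=\frac{1}{\sqrt\pi}e^{-x^2}$ and all $x\in\R$, we have $\tau_{s,g}(x)\le\min\big\{\frac{2s}{\sqrt\pi},\ e^{6s-3x^2/4}\big\}$.
\end{claim}
\begin{proof}
The weight $w(t)=\pi^{-1/4}e^{-2t^2}$ satisfies \eqref{eq:split}, because $(y+u)^2\le2y^2+2u^2$. We have
\begin{align*}
(w*w)(x)=\frac{e^{-x^2}}{\sqrt\pi}\int e^{-(2t-x)^2}\,dt=\frac12e^{-x^2}.
\end{align*}
Let $f\in\T_s$ have $\norm{f}_g=1$. Lemma \ref{lem:conv} gives $|f(x)|^2\le2se^{x^2}$ for all $x$. Inserting this into Lemma \ref{lem:double} gives $|f(x)|^2\le81^s\cdot2se^{x^2/4}\le e^{6s+x^2/4}$. Multiply both bounds by $g(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaussian}]
Take $\sigma=1/\sqrt2$ and apply Claim \ref{clm:gaussian}. If $|x|\ge6\sqrt s$ then $6s\le x^2/4$, so $\tau_{s,g}(x)\le e^{-x^2/2}$. Otherwise, use the first term of the minimum. Finally,
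\[
\int\bar\tau_{s,g}(x)\,dx\le\frac{24}{\sqrt\pi}s^{3/2}+2\int_6^\infty e^{-x^2/2}\,dx\le14s^{3/2}+1.\qedhere
\]
\end{proof}

\subsection{Bounds for the Laplace density}

\begin{claim}\label{clm:laplace}
For $z(x)=\frac12e^{-|x|}$ and all $x\in\R$, we have $\tau_{s,z}(x)\le\min\big\{\frac{s}{1+|x|},\ e^{6s-|x|/2}\big\}$.
\end{claim}
\begin{proof}
The weight $w(t)=2^{-1/2}e^{-|t|}$ satisfies \eqref{eq:split}, because $|y+u|\le|y|+|u|$. We have
\begin{align*}
(w*w)(x)=\frac12\int e^{-|t|-|x-t|}\,dt=\frac12(1+|x|)e^{-|x|}.
\end{align*}
Let $f\in\T_s$ have $\norm{f}_z=1$. Lemma \ref{lem:conv} gives $|f(x)|^2\le2se^{|x|}/(1+|x|)$ for all $x$. Inserting this into Lemma \ref{lem:double} gives $|f(x)|^2\le81^s\cdot2se^{|x|/2}\le e^{6s+|x|/2}$. Multiply both bounds by $z(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Take $\sigma=\sqrt2$ and apply Claim \ref{clm:laplace}. If $|x|\ge18s$ then $6s\le|x|/3$, so $\tau_{s,z}(x)\le e^{-|x|/6}$. Otherwise, use the first term of the minimum. Finally,
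\[
\int\bar\tau_{s,z}(x)\,dx=2s\ln(1+18s)+12e^{-3s}\le2s\ln(1+18s)+1.\qedhere
\]
\end{proof}

\begin{thebibliography}{AKM{$^+$}19}

\bibitem[AKM{$^+$}17]{AKM17}
H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh.
Random Fourier features for kernel ridge regression: Approximation bounds and statistical guarantees.
In \emph{ICML}, 2017. arXiv:1804.09893.

\bibitem[AKM{$^+$}19]{AKM19}
H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh.
A universal sampling method for reconstructing signals with simple Fourier transforms.
In \emph{STOC}, 2019. arXiv:1812.08723.

\bibitem[BE06]{BE06}
P.~Borwein and T.~Erd\'elyi.
Nikolskii-type inequalities for shift invariant function spaces.
\emph{Proc. Amer. Math. Soc.}, 134:3243--3246, 2006.

\bibitem[CKPS16]{CKPS16}
X.~Chen, D.~M. Kane, E.~Price, and Z.~Song.
Fourier-sparse interpolation without a frequency gap.
In \emph{FOCS}, 2016.

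\bibitem[CP19]{CP19}
X.~Chen and E.~Price.
Active regression via linear-sample sparsification.
In \emph{COLT}, 2019.

\bibitem[EMM20]{EMM20}
T.~Erd\'elyi, C.~Musco, and C.~Musco.
Fourier sparse leverage scores and approximate kernel learning.
In \emph{NeurIPS}, 2020. arXiv:2006.07340.

\bibitem[Erd17]{Erd17}
T.~Erd\'elyi.
Inequalities for exponential sums.
\emph{Sbornik: Mathematics}, 208, 2017. arXiv:1602.02315.

\bibitem[MDK20]{MDK20}
M.~Mutn\'y, M.~Derezi\'nski, and A.~Krause.
Convergence analysis of block coordinate algorithms with determinantal sampling.
In \emph{AISTATS}, 2020. arXiv:1910.11561.

\bibitem[Mon94]{Mon94}
H.~L. Montgomery.
\emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}.
American Mathematical Society, 1994.

\bibitem[Naz93]{Naz93}
F.~L. Nazarov.
Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type.
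\emph{Algebra i Analiz}, 5(4):3--66, 1993.

\bibitem[Tur84]{Tur84}
P.~Tur\'an.
\emph{On a New Method of Analysis and Its Applications}.
Wiley, 1984.

\bibitem[Zha26]{Zha26}
R.~Zhang.
Optimal extrapolation bounds for sparse Fourier sums.
arXiv:2607.10501, 2026.

\end{thebibliography}

\appendix

\section{Kernel Approximation -- Omitted Proof}\label{app:kernel}

Theorem \ref{thm:ridge} rests on the observation of \cite{MDK20} that a regularized inverse is an average of inverses of principal submatrices. We derive the version we need along the way.

\begin{proof}[Proof of Theorem \ref{thm:ridge}]
For $S\subseteq\{1,\ldots,n\}$, let a subscript $S$ denote the principal submatrix or subvector indexed by $S$. Empty determinants equal $1$, and $\tau_{0,p}=0$. Every $n\times n$ matrix $\bv A$ satisfies
\begin{align}\label{eq:minors}
\det(\bv A+\lambda\bv I)=\sum_S\lambda^{n-|S|}\det\bv A_S.
\end{align}
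We may thus draw a random set $S$ with probability $\lambda^{n-|S|}\det\bv K_S/\det(\bv K+\lambda\bv I)$. If $\mu_1,\ldots,\mu_n$ are the eigenvalues of $\bv K$, then \eqref{eq:minors} with $\bv A=t\bv K$ gives $\E\,t^{|S|}=\prod_j\big(1+(t-1)\frac{\mu_j}{\mu_j+\lambda}\big)$. Since $e^6-1<6\cdot68$, it follows that
\begin{align}\label{eq:size}
\E\,|S|=s_\lambda\le s\qquad\text{and}\qquad\E\,e^{6|S|}\le e^{(e^6-1)s_\lambda}\le e^{6s}.
\end{align}

Fix $\eta$ and write $\bv v=\bv v(\eta)$. We claim that for every $S$,
\begin{align}\label{eq:rankone}
\det(\bv K+\bv v\bv v^*)_S\le\big(1+\tau_{|S|,p}(\eta)\big)\det\bv K_S.
\end{align}
If two of the points $x_j$ with $j\in S$ coincide, both determinants vanish. Otherwise, each nonzero $\bv a\in\C^S$ defines a nonzero function $f(\xi)=\sum_{j\in S}\bv a_je^{2\pi i\xi x_j}$ in $\T_{|S|}$, with $\bv a^*\bv K_S\bv a=\norm{f}_p^2>0$ and $|\bv v_S^*\bv a|^2=|f(\eta)|^2p(\eta)$. Hence
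\begin{align*}
\bv v_S^*\bv K_S^{-1}\bv v_S=\max_{\bv a\ne0}\frac{|\bv v_S^*\bv a|^2}{\bv a^*\bv K_S\bv a}\le\tau_{|S|,p}(\eta),
\end{align*}
and \eqref{eq:rankone} follows from the identity $\det(\bv A+\bv u\bv u^*)=(1+\bv u^*\bv A^{-1}\bv u)\det\bv A$. The same identity, together with \eqref{eq:minors} and \eqref{eq:rankone}, yields
\begin{align*}
\tau_{\lambda,\bv K}(\eta)=\frac{\det(\bv K+\bv v\bv v^*+\lambda\bv I)}{\det(\bv K+\lambda\bv I)}-1\le\E\,\tau_{|S|,p}(\eta).
\end{align*}

After rescaling, Claim \ref{clm:gaussian} or \ref{clm:laplace} reads $\tau_{r,p}(\eta)\le\min\{r\,\alpha(\eta),\,e^{6r}\beta(\eta)\}$ for all integers $r\ge0$, where $\alpha$ and $\beta$ do not depend on $r$. By \eqref{eq:size}, we get $\tau_{\lambda,\bv K}(\eta)\le\min\{s\,\alpha(\eta),\,e^{6s}\beta(\eta)\}$. The proofs of Theorems \ref{thm:gaussian} and \ref{thm:laplace} show that this minimum is at most $\bar\tau_{s,p}(\eta)$.
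\end{proof}

\end{document}
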